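\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand\cA{\mathcal{A}}\newcommand\cB{\mathcal{B}}\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}\newcommand\cE{\mathcal{E}}\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}\newcommand\cN{\mathcal{N}}\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}\newcommand\cQ{\mathcal{Q}}\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}\newcommand\cU{\mathcal{U}}\newcommand\cV{\mathcal{V}}
\newcommand\cW{\mathcal{W}}
\newcommand\CC{\mathbb{C}}\newcommand\PP{\mathbb{P}}\newcommand\QQ{\mathbb{Q}}
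\newcommand\RR{\mathbb{R}}\newcommand\ZZ{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\coh}{coh}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\newcommand\Db{\mathrm{D}^{\mathrm b}}
\newcommand\D{\mathrm{D}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\step}[1]{\smallskip\textit{#1.}\;}

\title{Stability conditions on noncommutative projective schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
C.~Li and his collaborators have shown that the derived category of every projective scheme carries a Bridgeland stability condition. We treat the same existence problem for the noncommutative projective schemes of Artin and Zhang. We solve it, in any dimension and with no smoothness assumption, for all graded algebras that are finite over their centre, and for all complex graded algebras that become so after reduction modulo a prime ideal. The second class contains all graded quotients of skew polynomial rings, of Sklyanin algebras and of homogenized enveloping algebras.
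\end{abstract}

\section*{Introduction}

In \cite{Li}, C.~Li proved that the bounded derived category of a smooth complex projective variety always has a stability condition in the sense of Bridgeland \cite{Bri}. This was extended to projective schemes over any field in \cite{LLL}. The construction starts from the stability conditions of Y.~Liu \cite{Liu} on powers of an elliptic curve and descends them to $\PP^n$. It then restricts them to a closed subscheme $Y$ by a criterion of Polishchuk \cite{Pol} (see also \cite{MMS}), which requires that
\[
\cO_Y\otimes^{\mathrm L}\cP(\phi)\subseteq\cP(\geq\phi)\qquad\text{for every phase }\phi .
\]

Following M.~Artin and J.~J.~Zhang \cite{AZ}, a noetherian graded algebra $A$ defines a noncommutative projective scheme. Its category of coherent sheaves $\qgr A$ is the category of finitely generated graded modules, modulo those that vanish in large degrees. Does $\Db(\qgr A)$ have a stability condition? The answer is yes when there is a full exceptional collection, and geometric stability conditions on noncommutative planes were studied by C.~Li and X.~Zhao \cite{LZ}. In arbitrary dimension, the closest result we know is due to Z.~Li \cite{ZLi}, who treats Azumaya algebras on smooth projective varieties.

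The commutative argument meets two obstacles. If $A$ is finite over its centre, then $\cO_Y$ is replaced by a sheaf of algebras which need not be globally generated, and the inclusion above is no longer available. In general the centre of $A$ may be trivial, and then there is no ambient projective space. In this paper we overcome both obstacles for the following algebras.

\begin{definition}
A graded $\CC$-algebra \emph{has a centrally finite reduction} if it is a graded quotient of an algebra $\CC\langle x_1,\dots,x_m\rangle/(r_1,\dots,r_l)$ with the following property. The $x_j$ have positive degrees, the $r_j$ are homogeneous with coefficients in a subring $S\subseteq\CC$, and for some homomorphism from $S$ to a field $k$ the algebra $k\langle x_1,\dots,x_m\rangle/(r_1,\dots,r_l)$ is a finite module over its centre.
\end{definition}

No flatness is required. Examples are given in Corollary~\ref{cor:examples}.

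\begin{main}
Let $A$ be a graded algebra over a field. Assume either that $A$ is finite over its centre, or that the field is $\CC$ and $A$ has a centrally finite reduction. Then $A$ is left noetherian, and the Hilbert functions of its finitely generated graded modules are eventually given by quasi-polynomials, which span a lattice of finite rank. For every $\epsilon>0$ there is a stability condition on $\Db(\qgr A)$ such that:
\begin{enumerate}[\upshape (1)]
\item the central charge factors through this lattice, and the support property holds on it;
\item the shift of grading $E\mapsto E(1)$ changes the largest and the smallest phase of any nonzero object by at most $\epsilon$;
\item all modules with bounded Hilbert function are semistable of phase $1$.
\end{enumerate}
\end{main}

Properties (2) and (3) express that these stability conditions lie near the large volume limit. The proof has three parts. In Section~1 we show that a family of t-structures which is only approximately compatible with a central charge can be corrected to a stability condition. In Section~2 we deduce that the inclusion above is needed only up to a small error; this gives stability conditions for every coherent sheaf of algebras on a projective scheme. In Section~3 we lift them from the special fibre to the generic fibre of a noncommutative family. We do not know whether the theorem holds for all noetherian graded algebras.

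\subsection*{Conventions and notations}

A \emph{graded algebra} over a commutative ring $R$ has $A_0=R$ and is generated by finitely many homogeneous elements of positive degree. Modules are left modules, and $\D(A)=\Db(\qgr A)$.

A \emph{t-structure} is written $(\cU,\cV)$, where $\cU[1]\subseteq\cU$, $\Hom(\cU,\cV)=0$, and every $E$ sits in a triangle $U\to E\to V$ with $U\in\cU$, $V\in\cV$. Its heart is $\cH=\cU\cap\cV[1]$. The t-structures $(\cU',\cV')$ with $\cU[1]\subseteq\cU'\subseteq\cU$ correspond to the torsion pairs $(\cU'\cap\cH,\cV'\cap\cH)$ of $\cH$.

A \emph{stability condition} $\sigma=(Z,\cP)$ on $\cD$ comes with a class map $v\colon \mathrm K_0(\cD)\to\Lambda$ to a lattice of finite rank, through which $Z$ factors. It always has the support property: $\|v(E)\|\leq C|Z(E)|$ for all semistable $E$. We write $\phi^\pm(E)$ for the extreme phases of the Harder--Narasimhan (HN) factors of $E$. An autoequivalence \emph{moves $\sigma$ by at most $\epsilon$} if it changes $\phi^\pm$ by at most $\epsilon$. By \cite[Lemma~6.1]{Bri} this holds if and only if it sends each $\cP(\phi)$ into $\cP[\phi-\epsilon,\phi+\epsilon]$.

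We set $\Gamma[a,b]=\{re^{i\pi\phi}: r>0,\ a\leq\phi\leq b\}$. If $b-a\leq 4/5$, the sum of the moduli of finitely many elements of $\Gamma[a,b]$ is at most a fixed constant times the modulus of their sum. In particular the support inequality holds, with a larger constant, for all objects of $\cP[a,b]$.

\section{The correction of an approximate stability condition}

Fix a triangulated category $\cD$, a class map $v$, and a homomorphism $Z\colon\Lambda\to\CC$.

\begin{definition}
Let $\eta\geq0$. An \emph{$\eta$-approximate stability condition} is a family of bounded t-structures $(\cU_a,\cV_a)$, indexed by a dense subset $I\subseteq\RR$ with $I+\ZZ=I$, with the following properties. Here $\cQ(a,b]=\cU_a\cap\cV_b$, and $C$ is a constant.
\begin{enumerate}[\upshape (a)]
\item $\cU_{a+1}=\cU_a[1]$, and $\cU_b\subseteq\cU_a$ for $a\leq b$.
\item If $0<b-a\leq3/4$ and $0\neq E\in\cQ(a,b]$, then $Z(E)\in\Gamma[a-\eta,b+\eta]$ and $\|v(E)\|\leq C|Z(E)|$.
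\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:correction}
Given an $\eta$-approximate stability condition with $\eta\leq1/100$, there is a stability condition $(Z,\cP)$ with class map $v$ such that, for $a<b$ in $I$:
\begin{enumerate}[\upshape (1)]
\item $\cP(\phi)\subseteq\cQ(a,b]$ whenever $a+6\eta<\phi<b-6\eta$;
\item $\cQ(a,b]\subseteq\cP[a-6\eta,b+6\eta]$.
\end{enumerate}
\end{proposition}

The argument is related to the proofs of the deformation theorem in \cite[\S7]{Bri} and \cite{Bay}. Step~2 is a version of the polygon argument of the latter.

\begin{proof}
Assume first that $\eta>0$. Choose $p,q,h\in I$ with
\[
-2\eta<p<-\eta,\qquad \eta<q<2\eta,\qquad |h-1/2|<\eta .
\]

\step{Step 1: the heart} We work in the abelian category $\cH=\cQ(h-1,h]$. By (b), nonzero objects of $\cQ(q,h]$ have $\im Z>0$, those of $\cQ(h-1,p]$ have $\im Z<0$, and those of $\cW=\cQ(p,q]$ have $0<|Z|\leq2\re Z$.

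Let $\cT\subseteq\cH$ consist of the objects whose nonzero quotients all have $\im Z>0$, and $\cF\subseteq\cH$ of those whose subobjects all have $\im Z\leq0$. Both classes are closed under extensions, and $\Hom(\cT,\cF)=0$. Moreover $\cQ(q,h]\subseteq\cT$ and $\cQ(h-1,p]\subseteq\cF$. So, to see that $(\cT,\cF)$ is a torsion pair, it is enough to decompose an object $E\in\cW$.

Call $S\subseteq E$ \emph{strict} if $S$ and $E/S$ lie in $\cW$. In this case $0\leq\re Z(S)\leq\re Z(E)$, so by (b) the strict subobjects have only finitely many classes $v(S)$. For an arbitrary $S\subseteq E$, let $S'\subseteq S$ be its $\cU_p$-part, and let $S''\supseteq S'$ be the preimage of the $\cU_q$-part of $E/S'$. Then $S''$ is strict, $S/S'\in\cQ(h-1,p]$, and $S''/S'\in\cQ(q,h]$. Hence $\im Z(S'')\geq\im Z(S)$, with equality only if $S''=S$. Thus $\im Z$ attains a maximum on the subobjects of $E$, and every subobject attaining it is strict.

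Among the latter choose $T$ with $\re Z(T)$ minimal. Clearly $E/T\in\cF$. If $S\subsetneq T$ and $\im Z(T/S)\leq0$, then $S$ also attains the maximum. It is therefore strict, so $T/S\in\cW$ and $\re Z(S)<\re Z(T)$, a contradiction. Hence $T\in\cT$.

Let $(\cU,\cV)$ be the bounded t-structure given by this torsion pair. We have $\cU_q\subseteq\cU\subseteq\cU_p$. Its heart $\cA$ is generated under extensions by $\cT$ and $\cF[1]$, and is contained in $\cQ(p,q+1]$. If $0\neq W\in\cF$ has $\im Z(W)=0$, then its quotient in $\cQ(h-1,p]$ vanishes, so $W\in\cW$ and $Z(W[1])<0$. Therefore $Z$ is a stability function on $\cA$.

\step{Step 2: the HN filtrations} We now work in $\cA$. Each $c\in I\cap[q,p+1]$ gives a torsion pair $(\cU_c\cap\cA,\cV_c\cap\cA)$. For $c=h$ we write the corresponding sequence as $0\to E^+\to E\to E^-\to0$. Here $E^+\in\cQ(h,q+1]$ and $E^-\in\cQ(p,h]$, so (b) applies to both.

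Fix $0\neq E\in\cA$, and let $S$ run over its subobjects of phase at least that of $E$. Then $0\leq\im Z(S)\leq\im Z(E)$ and $\re Z(S)\leq\max(0,\re Z(E))$. Both $S^+$ and $E^+/S^+$ lie in $\cQ(h,q+1]$, so $Z(S^+)$ is bounded. Consequently $Z(S^-)$ has bounded imaginary part, and its real part is bounded above. Its phase is at most $h+\eta$, so it is bounded. By (b), the class $v(S)$ takes finitely many values.

We can thus choose $E_1\subseteq E$ of maximal phase and, subject to this, with $|Z(E_1)|$ maximal. It is semistable, and all nonzero subobjects of $E/E_1$ have smaller phase. Repeating with $E/E_1$ gives a chain $E_1\subsetneq E_2\subsetneq\cdots$. Its terms have phase at least that of $E$ and distinct central charges, so it reaches $E$. This is an HN filtration, and \cite[Proposition~5.3]{Bri} gives a slicing $\cP$ with $\cP(0,1]=\cA$.

\step{Step 3: the estimates} Let $c\in I\cap[q,p+1]$. Applying (b) to $E^\pm$, we see that a nonzero $E\in\cU_c\cap\cA$ has phase at least $c-\eta$, and a nonzero $E\in\cV_c\cap\cA$ has phase at most $c+\eta$. So, for $0<\phi\leq1$,
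\[
\cP(\phi)\subseteq\cV_c\ \text{ if }c-\eta>\phi,\qquad \cP(\phi)\subseteq\cU_c\ \text{ if }c+\eta<\phi .
\]
Let $b>\phi+6\eta$. Either $b\geq q+1$, or we can choose such a $c$ with $\phi+2\eta<c<b$. In both cases $\cP(\phi)\subseteq\cV_b$. In the same way $\cP(\phi)\subseteq\cU_a$ for $a<\phi-6\eta$. This proves (1), and the support property follows from (1) and (b).

If $E\in\cU_a$ had $\phi^-(E)<a-6\eta$, then by (1) it would have a nonzero map to an object of $\cV_a$. This argument and its dual prove (2).

\smallskip
Finally, if $\eta=0$, apply the result to every $\eta'\in(0,1/100]$. The stability conditions obtained have the same central charge, and their slicings are at distance less than $1$. They coincide by \cite[Lemma~6.4]{Bri}, and we let $\eta'$ tend to $0$.
\end{proof}

\section{The stability of modules over a coherent algebra}

Let $k$ be a field and $X$ an elliptic curve over $k$. Let $\pi\colon X^n\to\PP^n$ be the quotient by $(\ZZ/2)^n\rtimes\mathrm S_n$. Let $\Theta$ be the sum of the pullbacks of the origin from the $n$ factors, so that $\pi^*\cO(1)=\cO(2\Theta)$. We use the following facts from the commutative theory.

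\begin{theorem}[{\cite[\S\S5--6]{Li} for $k=\CC$; \cite[Part~I]{LLL} in general}]\label{thm:Li}
For $(\alpha,\beta)\in\QQ_{>0}\times\QQ$ there are stability conditions $\sigma^{\alpha,\beta}$ on $\Db(X^n)$, with central charge $-\int e^{-(\beta+i\alpha)\Theta}\mathrm{ch}$ and slicing $\cP^{\alpha,\beta}$, such that:
\begin{enumerate}[\upshape (1)]
\item $\sigma^{\alpha,\beta}$ depends continuously on $\beta$, and skyscraper sheaves are stable of phase $1$;
\item tensoring with $\cO(\Theta)$ carries $\sigma^{\alpha,\beta}$ to $\sigma^{\alpha,\beta+1}$;
\item for $m$ invertible in $k$, we have $M\in\cP^{m^2\alpha,m^2\beta}(\phi)$ if and only if $[m]_*M\in\cP^{\alpha,\beta}(\phi)$;
\item the subcategories $\{M:\pi^*M\in\cP^{\alpha,\beta}(\phi)\}$, with the central charge composed with $\pi^*$, define a stability condition on $\Db(\PP^n)$ with lattice $\mathrm K_0(\PP^n)$.
\end{enumerate}
\end{theorem}

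The next statement is obtained by the isogeny argument of \cite{Li}.

\begin{corollary}\label{cor:Li}
For each $\delta>0$ there is a stability condition on $\Db(\PP^n)$, with lattice $\mathrm K_0(\PP^n)$ and central charge valued in $\QQ[i]$, which $\cO(1)$ moves by at most $\delta$, and for which sheaves of finite length are semistable of phase $1$.
\end{corollary}

\begin{proof}
Use (4) with $(\alpha,\beta)=(m^2,0)$. The functors $\pi^*$ and $[m]_*$ preserve HN filtrations. So $\cO(1)$ moves this stability condition by at most the distance between $\cP^{1,0}$ and $\cP^{1,2/m^2}$, which tends to $0$.
\end{proof}

Let $\cB$ be a coherent sheaf of $\cO$-algebras on $\PP^n$. Call $F\colon\Db(\coh\cB)\to\Db(\PP^n)$ the forgetful functor.

\begin{theorem}\label{thm:algebra}
For every $\epsilon\in(0,1/20]$ there is $\delta>0$ with the following property. If $\cO(1)$ moves a stability condition $\sigma=(Z,\cP)$ on $\Db(\PP^n)$ by at most $\delta$, then $\Db(\coh\cB)$ has a stability condition $\sigma'$, with class map $v\circ F$ and central charge $Z\circ F$, such that
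\[
|\phi^\pm_{\sigma'}(E)-\phi^\pm_\sigma(FE)|\leq\epsilon\qquad\text{for all }E\neq0 .
\]
If $FE$ is semistable, then $E$ is semistable of the same phase.
\end{theorem}

We draw two consequences before giving the proof. The first follows by pushing forward to $\PP^n$.

\begin{corollary}
If $\cB$ is any coherent sheaf of algebras on a projective scheme over a field, then $\Db(\coh\cB)$ has a stability condition.
\end{corollary}

\begin{corollary}\label{cor:central}
The Main Theorem holds when $A$ is finite over its centre, with a central charge valued in $\QQ[i]$.
\end{corollary}

\begin{proof}
By the Artin--Tate lemma the centre is finitely generated. So $A$ is finite over a polynomial ring $k[z_0,\dots,z_n]$ that maps to the centre, with all $z_j$ of the same degree $d>0$. Graded $A$-modules are the same as graded modules over the matrix ring $\bigoplus_m(A_{md+r-s})_{0\leq r,s<d}$. This ring defines a coherent algebra $\cB$ on $\PP^n$, and Serre's theorem gives
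\begin{equation}\label{eq:serre}
\qgr A\simeq\coh\cB,\qquad \Ext^q_{\qgr A}(A(-md-r),M)=\mathrm H^q(\PP^n,(F_rM)(m)).
\end{equation}
Here $F_rM$ is the sheaf associated with $\bigoplus_mM_{md+r}$, and $F=F_0\oplus\dots\oplus F_{d-1}$. The Hilbert quasi-polynomial of $M$ is equivalent to the tuple of classes $[F_rM]\in\mathrm K_0(\PP^n)$.

Apply Theorem~\ref{thm:algebra} to a stability condition given by Corollary~\ref{cor:Li}. If $E$ is semistable of phase $\phi$, all the $F_rE$ lie in $\cP[\phi-\epsilon,\phi+\epsilon]$. Their classes are thus bounded by a constant times $|Z(FE)|$, which gives (1). Since
\[
F(E(1))=F_1E\oplus\dots\oplus F_{d-1}E\oplus(F_0E)(1),
\]
the shift of grading moves $\sigma'$ by at most $2\epsilon+\delta$, and this can be made arbitrarily small. Lastly, if $M$ has bounded Hilbert function, then $FM$ has finite length, which gives (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebra}]
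The functor $F$ is conservative and exact for the standard t-structures. Its left adjoint $L=\cB\otimes^{\mathrm L}-$ preserves boundedness, because $\PP^n$ is smooth. Put $\eta=\epsilon/7$. The sheaf $\cB$ has a finite left resolution by sums of line bundles $\cO(j)$. We choose $\delta$ so that $|j|\delta\leq\eta$ for all $j$ that occur. Then
\begin{equation}\label{eq:almost}
FL\,\cP(>a)\subseteq\cP(>a-\eta)\qquad\text{for all }a\in\RR .
\end{equation}

There is also a constant $c$ such that every $M\in\cP(>a)$ has its cohomology sheaves in degrees less than $c-a$. Indeed, $\mathrm H^q(\PP^n,M(-j))$ is dual to $\Hom(M,\cO(j-n-1)[n-q])$. For a suitable $c$ it therefore vanishes when $0\leq j\leq n$ and $q\geq c-a$, and we apply Beilinson's spectral sequence.

For $a\in\RR$ let $\cV_a=\{E:FE\in\cP(\leq a)\}$, and let $\cU_a$ be its left orthogonal. Set
\[
\cS_a=\{E\in\cU_a: FE\in\cP(>a-\eta)\}.
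\]
The class $\cS_a$ is closed under extensions and contains $L\cP(>a)$. Our main task is to construct, for each $E$, a triangle
\begin{equation}\label{eq:triangle}
E'\to E\to E'',\qquad E'\in\cS_a,\quad E''\in\cV_a .
\end{equation}

\step{Step 1: if $FG\in\cP(>a)$, then $G\in\cS_a$} Let $V\in\cV_a$. Put $G_0=G$, and let $G_{j+1}$ be the cone of the counit $LFG_j\to G_j$. The counit splits after applying $F$, so $FG_{j+1}[-1]$ is a summand of $FLFG_j$. By \eqref{eq:almost} we get $FG_j\in\cP(>a+j(1-\eta))$. Hence $\Hom(LFG_j,V)=0$, and $\Hom(G_{j+1},V)\to\Hom(G_j,V)$ is surjective. For large $j$ the cohomology of $G_j$ lies in lower degrees than that of $V$, so $\Hom(G_j,V)=0$. It follows that $\Hom(G,V)=0$.

\step{Step 2: opening a gap in the phases} Let $H$ be the cohomology functor with values in the heart $\cP(a-1/2,a+1/2]$. For a map $g\colon G\to E$ with $G\in\cS_a$, let $J(g)$ be the image of $H(FG)\to H(FE)$. It is contained in the largest subobject $M\subseteq H(FE)$ that lies in $\cP(>a-\eta)$. Both $J(g)$ and $M/J(g)$ belong to $\cP(a-\eta,a+1/2]$. So $Z(J(g))$ is bounded, and by the support property it takes finitely many values. Since $Z$ does not vanish on nonzero objects of the heart, we may choose $g$ with $J(g)$ maximal for inclusion.

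Let $E_1$ be the cone of $g$. As $H(FG[1])=0$, we have $H(FE_1)=H(FE)/J(g)$. Let $N_1\to FE_1$ be the part of $FE_1$ in $\cP(>a)$, and let $E_2$ be the cone of the adjoint map $LN_1\to E_1$. The fibre $g'\colon G'\to E$ of $E\to E_2$ is an extension of $LN_1$ by $G$, so $G'\in\cS_a$. Now $J(g')$ is the kernel of $H(FE)\to H(FE_2)$, and by maximality it equals $J(g)$. Thus $H(FE_1)\to H(FE_2)$ is injective. But this map kills the subobject $H(N_1)$. We conclude that $H(N_1)=0$, that is, $N_1\in\cP(>a+1/2)$.

\step{Step 3: widening the gap} Let $V\in\cP(\leq a)$ be the cone of $N_1\to FE_1$. Suppose that for some $j\geq1$ we have a triangle $N_j\to FE_j\to V$ with $N_j\in\cP(>a+j/2)$. Let $E_{j+1}$ be the cone of $LN_j\to E_j$, and let $N'$ be the cone of the unit $N_j\to FLN_j$. By \eqref{eq:almost} we have $N'\in\cP(>a+j/2-\eta)$. The octahedral axiom gives a triangle $N'\to V\to FE_{j+1}$, whose first map is zero because $j/2>\eta$. Hence
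\[
FE_{j+1}\simeq V\oplus N_{j+1},\qquad N_{j+1}=N'[1]\in\cP(>a+(j+1)/2),
\]
and the construction continues.

Choose $m$ such that $V$ lies in standard degrees $\geq m$, and then $j\geq2$ such that $N_j$ lies in degrees $<m$. Put $E''=\tau^{\geq m}E_j$. Then $FE''\simeq V$, so $E''\in\cV_a$. Also $F\tau^{<m}E_j\simeq N_j$, so $\tau^{<m}E_j\in\cS_a$ by Step~1. The fibre of $E\to E''$ is an iterated extension of $G$, $LN_1,\dots,LN_{j-1}$ and $\tau^{<m}E_j$. This gives \eqref{eq:triangle}.

\step{Step 4: conclusion} By \eqref{eq:triangle}, $(\cU_a,\cV_a)$ is a t-structure and $\cU_a=\cS_a$. Together with Step~1 this gives
\[
F^{-1}\cP(a,b]\subseteq\cQ(a,b]\subseteq F^{-1}\cP(a-\eta,b].
\]
So these t-structures are bounded, and form an $\eta$-approximate stability condition for $v\circ F$ and $Z\circ F$. Proposition~\ref{prop:correction} produces $\sigma'$, and the estimate holds with $7\eta=\epsilon$.

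Suppose that $FE\in\cP(\phi)$ but that $E$ is not semistable. Let $E'\to E$ be its first HN factor, with cone $E''$. Then $FE'$ and $FE''$ lie in $\cP[\phi-2\epsilon,\phi+2\epsilon]$. So $FE'$ is a subobject of $FE$ in $\cP(\phi-1/2,\phi+1/2]$ whose central charge has phase greater than $\phi$, which is impossible. Thus $E$ is semistable, and its phase is $\phi$ by the estimate.
\end{proof}

\section{The generic fibre of a noncommutative family}

Let $R$ be a complete discrete valuation ring, with uniformizer $t$, residue field $k$ and fraction field $K$. Let $B$ be a flat graded $R$-algebra such that $B_k=B/tB$ is finite over its centre. The associated graded ring of $B$ for the $t$-adic filtration is $B_k[t]$, and each $B_j$ is complete, so $B$ is noetherian.

We write $\iota^*=B_k\otimes^{\mathrm L}_B-\colon\D(B)\to\D(B_k)$, and $\iota_*$ for its right adjoint. The object $\iota_*\iota^*E$ is the cone of $t\colon E\to E$, and there are triangles
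\begin{equation}\label{eq:fibre}
M[1]\to\iota^*\iota_*M\to M .
\end{equation}
Let $\cN\subseteq\D(B)$ be the subcategory of objects killed by a power of $t$. It is generated under extensions by the image of $\iota_*$. The functor $E\mapsto E_K$ identifies $\D(B_K)$ with $\D(B)/\cN$, and $\Hom(E_K,E'_K)=\Hom(E,E')\otimes K$. We call $E$ a \emph{model} of $E_K$, and $\iota^*E$ its \emph{reduction}. By \eqref{eq:fibre}, the class of $\iota^*E$ in $\mathrm K_0$ depends only on that of $E_K$. The two have the same Hilbert quasi-polynomial, as one checks on flat modules.

\begin{theorem}\label{thm:lift}
Let $\sigma=(Z,\cP)$ be a stability condition on $\D(B_k)$ whose central charge is valued in $\QQ[i]$. Then $\D(B_K)$ has a stability condition with class map $E_K\mapsto v(\iota^*E)$, central charge $E_K\mapsto Z(\iota^*E)$ and slicing $\cP_K$, such that:
\begin{enumerate}[\upshape (1)]
\item an object lies in $\cP_K(\phi)$ if and only if it has a model with reduction in $\cP(\phi)$;
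\item if $\iota^*E\in\cP[a,b]$, then $E_K\in\cP_K[a,b]$.
\end{enumerate}
\end{theorem}

Part (1) is an analogue of Langton's theorem \cite{Lan}. Categories like $\cN$ were studied for Calabi--Yau fibrations by Toda \cite{Tod}, and generic fibres of formal deformations by Huybrechts, Macr\`\i{} and Stellari \cite{HMS}. A deformation theorem for stability conditions in smooth proper families has been announced by C.~Li, Macr\`\i, Perry, Stellari and Zhao. We do not use it, and our families may be singular.

Let us first see how this gives the Main Theorem. Reduction to the centrally finite case is a familiar way of proving that an algebra is noetherian; see \cite{TV,ASZ}.

\begin{proof}[Proof of the Main Theorem]
By Corollary~\ref{cor:central} we may assume that $A$ is a complex algebra with a centrally finite reduction. With the notation of the definition, we may take $S$ finitely generated. Put $A'=S\langle x_1,\dots,x_m\rangle/(r_1,\dots,r_l)$, and let $\mathfrak p$ be the kernel of the given homomorphism on $S$. Centres commute with field extensions, so $A'\otimes_Sk$ is finite over its centre for every field $k$ containing $S/\mathfrak p$.

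We can embed $S$ in a complete discrete valuation ring $R$, with countable algebraically closed residue field $k$, so that $tR\cap S=\mathfrak p$. If $\mathfrak p=0$, take $R=k[[t]]$. Otherwise, dominate $S_{\mathfrak p}$ by a discrete valuation ring of its fraction field, enlarge the residue field to its algebraic closure, and complete. The fields $\overline K$ and $\CC$ are algebraically closed and have the cardinality of the continuum, while $S$ is countable. So they are isomorphic over $S$, and we identify them.

Let $\overline R$ be the valuation ring of $\overline K$, and let $A''$ be the image of $A'_{\overline R}$ in $A'_{\overline K}$. If $J\subseteq A'_{\overline K}$ is a graded left ideal, then $J\cap A''$ is, in each degree, a direct summand of a finite free $\overline R$-module. It therefore reduces to a left ideal of the noetherian algebra $A''\otimes k$ with the same Hilbert function as $J$. It follows that $A'_{\overline K}$ is left noetherian. In particular the kernel of $A'_{\overline K}\to A$ is finitely generated. After replacing $K$ by a finite extension, we get $A=B\otimes_R\overline K$, where $B$ is a flat quotient of $A'_R$. The algebra $B_k$ is a quotient of $A'_k$, so it is finite over its centre.

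Take $\sigma$ on $\D(B_k)$ as in Corollary~\ref{cor:central}. The valuation ring of a finite extension $K'/K$ is complete with the same residue field $k$, so Theorem~\ref{thm:lift} gives a stability condition on $\D(B_{K'})$. It has the three properties of the Main Theorem. The first is clear. The second follows by applying part (2) of Theorem~\ref{thm:lift} to $E(1)$, where $E$ has semistable reduction. For the third, take a flat model of the module.

Extending scalars does not change the reduction of a model. So by part (1) it preserves semistable objects and their phases. Since $A$ is noetherian, $\D(A)$ is the filtered colimit of the categories $\D(B_{K'})$. The unions of the images of the $\cP_{K'}(\phi)$ therefore form a slicing of $\D(A)$. The constant in the support property does not depend on $K'$, so this is the required stability condition.
\end{proof}

\begin{corollary}\label{cor:examples}
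The conclusions of the Main Theorem hold for every graded quotient of the following complex algebras.
\begin{enumerate}[\upshape (1)]
\item Graded algebras with homogeneous generators $x_1,\dots,x_m$ satisfying homogeneous relations
\[
x_sx_r-q_{rs}x_rx_s=f_{rs}\qquad(r<s,\ q_{rs}\in\CC^*),
\]
provided there are integer weights $w_r$ of the $x_r$ for which each monomial of $f_{rs}$ has weight less than $w_r+w_s$.
\item Sklyanin algebras of any dimension.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $S_0$ be the ring generated by the $q_{rs}^{\pm1}$ and the coefficients of the $f_{rs}$. Let $\hbar\in\CC$ be transcendental over $S_0$. In terms of the generators $\hbar^{w_r}x_r$, the right-hand sides have coefficients in $\hbar S_0[\hbar]$. Send $\hbar$ to $0$ and $S_0$ to a finite field. We obtain a skew polynomial ring whose parameters are roots of unity, and this is finite over its centre.

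(2) Spread out the elliptic curve, the line bundle and the translation over a finitely generated ring, and reduce to a finite field. The translation then has finite order, so the algebra is finite over its centre by \cite{TV}.
\end{proof}

Case (1) includes skew polynomial rings with arbitrary parameters, and quantum matrix algebras (give $x_{rs}$ weight $rs$). It also includes the Rees algebra of any filtered algebra whose associated graded ring is a commutative graded algebra, such as an enveloping algebra or a Weyl algebra. In this case one gives weight $0$ to the homogenizing variable, and weights the other generators by their degrees.

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
We construct t-structures on $\cN$, pass to limits, and recognize the limits as objects of $\D(B)$. We regard these categories as stable $\infty$-categories. A bounded t-structure on $\cN$ with heart $\cH$ extends to a t-structure on $\Ind\cN$ with heart $\Ind\cH$, both halves of which are closed under filtered colimits \cite[Proposition~2.13]{AGH}. Put $\cC=\qgr B$.

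\step{Step 1: the $\Hom$ modules of $\D(B)$ are finite over $R$} Let $M$ and $N$ be finitely generated graded $B$-modules. By \cite[Proposition~7.2]{AZ},
\[
\Ext^q_\cC(M,N)=\varinjlim_m\Ext^q(M_{\geq m},N),
\]
where the groups on the right are computed among graded modules and are finite over $R$. It suffices to show that, for fixed $q$, we have $\Ext^q(M_m,N)=0$ for $m\gg0$. Here $M_m=M_{\geq m}/M_{>m}$.

Suppose first that $tN=0$. The cohomology of $\iota^*M_m$ consists of sums of copies of $k(-m)$ in degrees $-1$ and $0$. For each $j$, the module $\bigoplus_m\Ext^j_{B_k}(k(-m),N)$ is finite over the centre of $B_k$ and killed by its elements of positive degree. It is therefore finite-dimensional, and the claim follows by adjunction. If $N$ is flat, then $\Ext^q(M_m,N)/t$ embeds in $\Ext^q(M_m,N/tN)$, and we use Nakayama's lemma. Any $N$ has a finite filtration with quotients of these two kinds.

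Since $\Hom(E,E')/t$ embeds in $\Hom(\iota^*E,\iota^*E')$, we deduce that
\begin{equation}\label{eq:semicont}
\dim_K\Hom(E_K,E'_K)\leq\dim_k\Hom(\iota^*E,\iota^*E').
\end{equation}

\step{Step 2: cofinite objects} For $M\in\Ind\cN$ let $\kappa(M)$ be the fibre of $t\colon M\to M$. Call $M$ \emph{cofinite} if $\kappa(M)\in\cN$. The cofinite objects form a triangulated subcategory containing $\cN$. Consider any bounded t-structure on $\cN$ with noetherian heart $\cH$. We claim the following.
\begin{enumerate}[\upshape (i)]
\item A cofinite object is bounded, and its truncations are cofinite.
\item A cofinite $M\in\Ind\cH$ has a cofinite subobject $M'$ with $tM'=M'$ and $M/M'\in\cH$. In particular $\kappa(M')\in\cH$.
\end{enumerate}

The object $M$ is the colimit of the fibres of the maps $t^j$. These are iterated extensions of $\kappa(M)$, so $M$ is bounded. The kernel and cokernel of $t$ on each cohomology object of $M$ are subquotients of cohomology objects of $\kappa(M)$. They lie in $\cH$ because $\cH$ is noetherian. Hence the cohomology objects are cofinite, which proves (i).

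In (ii), $M$ is the union of the subobjects $\ker t^j$, and $M/tM$ is noetherian. So $M=tM+\ker t^j$ for some $j$, and we take $M'=t^jM$.

\step{Step 3: algebraization} For $E\in\D(B)$ let $E/t^j$ be the cone of $t^j$, and put
\[
\Phi E=E\otimes^{\mathrm L}_RK/R=\varinjlim E/t^j\in\Ind\cN .
\]
Then $\kappa(\Phi E)=\iota_*\iota^*E$, and $\Phi E=E[1]$ for $E\in\cN$. We claim that $\Phi$ is an equivalence from $\D(B)$ to the category of cofinite objects. This is a form of Grothendieck's existence theorem; compare \cite{AZ2}.

In $\Ind\D(B)$ there is a triangle $E'\to E'[1/t]\to\Phi E'$, and $\RHom(\Phi E,E'[1/t])=0$. Therefore
\[
\RHom(\Phi E,\Phi E')=\varprojlim\RHom(E/t^j,E'[1])=\varprojlim\RHom(E,E')/t^j=\RHom(E,E').
\]
The limits are derived, and the last equality uses Step~1 and the completeness of $R$. So $\Phi$ is fully faithful.

For essential surjectivity we apply Step~2 to the standard t-structure. It is then enough to treat a cofinite $M$ in the standard heart with $tM=M$. The objects $N_j=\ker(t^j\colon M\to M)$ lie in $\cC$, with $N_1\in\qgr B_k$, and there are exact sequences
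\[
0\to N_1\to N_{j+1}\xrightarrow{\ t\ }N_j\to0 .
\]
Consider the graded $B$-modules $P_j=\bigoplus_{m\geq m_0}\Hom_\cC(B(-m),N_j)$. By adjunction, \eqref{eq:serre} and Serre's theorems, we can choose $m_0$ so that $\Ext^1_\cC(B(-m),N_1)=0$ for $m\geq m_0$, and $P_1$ is finitely generated and represents $N_1$. Then $0\to P_1\to P_{j+1}\to P_j\to0$ is exact. By induction, the evaluation map $P_j\to N_j$ is an isomorphism in $\cC$.

On $P_\infty=\bigcup P_j$ the map $t^j$ is surjective with kernel $P_j$. So each graded piece of $P_\infty$ is a finite sum of copies of $K/R$. Put $P=\Hom_R(K/R,P_\infty)$, computed degree by degree. This is a graded $B$-module whose pieces are finite free over $R$, with $P\otimes K/R=P_\infty$ and $P/tP\simeq P_1$. By Nakayama's lemma it is finitely generated, and $\Phi P=\varinjlim N_j=M$.

\step{Step 4: t-structures on $\cN$} Let $I$ be the dense set of $a\in\RR$ for which $e^{i\pi a}$ is a real multiple of an element of $\QQ[i]$. For $a\in I$ the heart $\cP(a,a+1]$ is noetherian, by the following argument from \cite{AP}. The function $\im(e^{-i\pi a}Z)$ is nonnegative on it and has discrete values, so it is eventually constant along any ascending chain of subobjects. Dividing by one term of the chain, we may assume that the chain lies in $\cP(a+1)$. It is then contained in the HN factor of phase $a+1$ of the ambient object. On $\cP(a+1)$ the function $|Z|$ is additive with discrete values, so the chain stops.

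Let $\cE=\iota_*\cP(a,a+1]$. By adjunction and \eqref{eq:fibre}, $\iota_*$ is fully faithful on $\cP(a,a+1]$, and $\Hom(\cE,\cE[j])=0$ for $j<0$. Writing $*$ for extensions, it follows that
\[
\cE[p]*\cE[q]\subseteq\cE[q]*\cE[p]\qquad\text{for integers }p<q .
\]
Indeed, for $q\geq p+2$ the extension splits. For $q=p+1$ it is a shift of the image under $\iota_*$ of the cone of a morphism in $\cP(a,a+1]$.

Every object of $\cN$ is an iterated extension of shifts of objects of $\cE$, and we can now arrange the shifts in decreasing order. Thus the extension closures of $\iota_*\cP(>a)$ and $\iota_*\cP(\leq a)$ form a bounded t-structure on $\cN$. Its heart $\cH_a$ is the extension closure of $\cE$. This is the argument of \cite[\S1.3]{BBD}.

Any subobject $S\subseteq\iota_*M$ in $\cH_a$ comes from a subobject of $M$. To see this, filter $S$ with quotients in $\cE$. The first step comes from a subobject $M_1\subseteq M$, and we conclude by induction, applied to $S/\iota_*M_1\subseteq\iota_*(M/M_1)$. Hence $\cH_a$ is noetherian.

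Denote by $(\widehat\cU_a,\widehat\cV_a)$ the extension of this t-structure to $\Ind\cN$. The functor $\iota_*$ is t-exact and conservative. So $\iota_*M\in\widehat\cU_a$ if and only if $M\in\cP(>a)$, and $\iota_*M\in\widehat\cV_a$ if and only if $M\in\cP(\leq a)$.

\step{Step 5: t-structures on the generic fibre} For $a\in I$, let $\cU_a\subseteq\D(B_K)$ consist of the objects having a model with reduction in $\cP(>a)$. Define $\cV_a$ in the same way, using $\cP(\leq a)$. By \eqref{eq:semicont} we have $\Hom(\cU_a,\cV_a)=0$. Both classes are closed under extensions, because an extension class lifts to the models after multiplication by a power of $t$.

For a cofinite $M$ put $\gamma(M)=(\Phi^{-1}M)_K$. The functor $\gamma$ is exact and essentially surjective, and it kills $\cN$. Recall that $\kappa(M)$ is the image under $\iota_*$ of the reduction of $\Phi^{-1}M$. So by (ii), if $M\in\Ind\cH_a$, then $\gamma(M)$ has a model with reduction in $\cP(a,a+1]$. By (i), $\gamma$ then sends the cofinite objects of $\widehat\cU_a$ and $\widehat\cV_a$ into $\cU_a$ and $\cV_a$ respectively. Applying $\gamma$ to truncation triangles shows that $(\cU_a,\cV_a)$ is a t-structure, for which $\gamma$ is t-exact. It is bounded, since each reduction has finitely many HN factors.

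Now let $a<b\leq a+1$ be in $I$. We claim that every object of $\cQ(a,b]=\cU_a\cap\cV_b$ has a \emph{single} model with reduction in $\cP(a,b]$. Write the object as $\gamma(M)$. Truncating at $b$ and then at $a$ does not change $\gamma(M)$, so we may assume that $M\in\widehat\cU_a\cap\widehat\cV_b\subseteq\Ind\cH_a$. The subobject $M'$ given by (ii) still lies in $\widehat\cV_b$, and hence so does $\kappa(M')\in\cH_a$. Thus $\Phi^{-1}M'$ is the model we want.

\step{Step 6: conclusion} By \eqref{eq:semicont}, a model of a nonzero object has nonzero reduction. The last claim therefore shows that the $(\cU_a,\cV_a)$ form a $0$-approximate stability condition. Proposition~\ref{prop:correction} gives $\cP_K$, and (2) follows from the density of $I$. The ``if'' part of (1) is a special case of (2).

Conversely, an object of $\cP_K(\phi)$ has models with reduction in $\cP(a,b]$ for $a<\phi<b$ arbitrarily close to $\phi$. All these reductions have the same central charge. By the support property, when $b-a\leq1/2$ their HN factors have classes in a fixed finite set, and hence phases in a fixed finite set. When $b-a$ is small enough the only possible phase is $\phi$. This proves (1).
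\end{proof}

\begin{remark}
The lattice in the Main Theorem can be enlarged. By \cite{LLL}, the stability conditions of Corollary~\ref{cor:Li} satisfy the mass--Hom bound of \cite{HLR}: for fixed $G$, the dimension of $\Hom(G,M)$ is at most a constant times the sum of $|Z|$ over the HN factors of $M$. It follows that, for each $G$ in the thick subcategory of $\D(A)$ generated by the $A(j)$, and all semistable $E$,
\[
\sum_q\dim\Hom(G,E[q])\leq C_G|Z(E)| .
\]
Indeed, we may take $G=A(j)$ and $E$ of phase in $(0,1]$. In the centrally finite case we use \eqref{eq:serre} and Theorem~\ref{thm:algebra}; by Serre duality on $\PP^n$, only a bounded range of $q$ contributes. The general case follows from Theorem~\ref{thm:lift}(1) and \eqref{eq:semicont}. So the support property persists when finitely many functions $\chi(G,-)$ are added to the class map. In particular it holds on the full numerical Grothendieck group, whenever this has finite rank and the $A(j)$ generate $\D(A)$ as a thick subcategory.
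\end{remark}

\end{document}
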